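\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\conv}{conv}

\title{Helly numbers of exponential lattices: an exact formula in the plane and finiteness in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Helly number} of a set $S\subseteq\mathbb{R}^d$ is the least $k$ such that a finite family of convex sets has a common point in $S$ whenever each of its subfamilies of size at most $k$ does.

We prove that the Helly number of the \emph{exponential lattice} $\{\alpha^n\colon n\in\mathbb{N}_0\}^2$ equals
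\[2\left\lceil\frac{\arcosh((1+\alpha)/2)}{\ln\alpha}\right\rceil+1\]
for every $\alpha>1$ that is sufficiently close to $1$. In particular, it is $2/\sqrt{\alpha-1}+O(1)$. The best previous upper bound was of order $\frac{1}{\alpha-1}\log\frac{1}{\alpha-1}$.

We also prove that $\{\alpha^n\colon n\in\mathbb{N}_0\}^d$ has a finite Helly number for all $d$ and all $\alpha>1$. These results answer questions of Ambrus, Balko, Frankl, Jung, and Nasz\'odi and of Arun and Dillon.
\end{abstract}

\section{Introduction}

By \emph{Helly's theorem}~\cite{helly}, a finite family of convex sets in $\mathbb{R}^d$ has a common point as soon as every subfamily of size at most $d+1$ has one. Suppose that common points are required to lie in a prescribed set $S\subseteq\mathbb{R}^d$. The least number that can then take the place of $d+1$ is the \emph{Helly number} $H(S)$, and $H(S)=\infty$ if no number can. The basic example is \emph{Doignon's theorem}~\cite{doignon}, which gives $H(\mathbb{Z}^d)=2^d$.

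For discrete sets, Helly numbers can be read off from polytopes. A convex polytope is \emph{empty in $S$} if the points of $S$ that it contains are precisely its vertices. Let $h(S)$ be the supremum of the numbers of vertices of such polytopes.

\begin{proposition}[\cite{hoffman}]
Every discrete set $S\subseteq\mathbb{R}^d$ satisfies $H(S)=h(S)$.
\end{proposition}

Dillon~\cite{dillon} showed that many product sets have infinite Helly number and asked what happens for $\{2^n\colon n\in\mathbb{N}_0\}^2$. This led Ambrus, Balko, Frankl, Jung, and Nasz\'odi~\cite{abfjn} to study the \emph{exponential lattices}
\[L_d(\alpha)=\{\alpha^n\colon n\in\mathbb{N}_0\}^d,\qquad\alpha>1.\]
We put $h_d(\alpha)=h(L_d(\alpha))$ and $h(\alpha)=h_2(\alpha)$. They proved that $h(\alpha)=5$ for $\alpha\ge2$, that $h(\alpha)=7$ for $\frac{1+\sqrt5}{2}\le\alpha<2$, and that
\[\left\lfloor\sqrt{\frac1{\alpha-1}}\right\rfloor\le h(\alpha)\le3\left\lceil\log_\alpha\frac{\alpha}{\alpha-1}\right\rceil+3\]
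for the remaining values of $\alpha$. Arun and Dillon~\cite{arunDillon} replaced the factor $3$ in the upper bound by $2$. They also proved $h_d(\alpha)\ge\binom{k+d-1}{d-1}$ with $k=\lfloor(\alpha-1)^{-1/2}\rfloor$. To our knowledge, these are the best bounds so far. Both papers raise the following two problems.

\begin{problem}[\cite{abfjn,arunDillon}]\label{prob-plane}
How fast does $h(\alpha)$ grow as $\alpha$ tends to $1$?
\end{problem}

\begin{problem}[\cite{abfjn,arunDillon}]\label{prob-space}
Is $h_d(\alpha)$ finite for $d\ge3$?
\end{problem}

In this paper, we solve both of them. For the first one, we find the exact value of $h(\alpha)$ for all $\alpha$ close to $1$.

\section{Our results}

For $\alpha>1$, let $\nu(\alpha)$ be the number of integers $i$ with $\alpha^i+\alpha^{-i}<1+\alpha$. Explicitly,
\[\nu(\alpha)=2\left\lceil\frac{\arcosh((1+\alpha)/2)}{\ln\alpha}\right\rceil-1=\frac{2}{\sqrt{\alpha-1}}+O(1).\]
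Our main result is the following upper bound.

\begin{theorem}\label{thm-upper}
There is $\alpha_0>1$ such that $h(\alpha)\le\nu(\alpha)+2$ for every $\alpha\in(1,\alpha_0)$.
\end{theorem}

It is matched by a refinement of the hyperbola construction from~\cite{abfjn}.

\begin{theorem}\label{thm-lower}
For every $\alpha>1$, we have $h(\alpha)\ge\nu(\alpha)+2$.
\end{theorem}

Since $h(\alpha)$ is bounded on $[\alpha_0,\infty)$ by the results quoted above, we obtain the solution of Problem~\ref{prob-plane}.

\begin{corollary}\label{cor-exact}
For every $\alpha\in(1,\alpha_0)$, we have
\[h(\alpha)=2\left\lceil\frac{\arcosh((1+\alpha)/2)}{\ln\alpha}\right\rceil+1.\]
Moreover, $h(\alpha)=2/\sqrt{\alpha-1}+O(1)$ uniformly for all $\alpha>1$.
\end{corollary}

The exact formula needs some restriction on $\alpha$. It gives the correct value $5$ for $\alpha\ge2$, but it also gives $5$ on $[\frac{1+\sqrt5}{2},2)$, where $h(\alpha)=7$. We do not compute $\alpha_0$, and the value provided by our proof is extremely close to $1$.

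Our next result solves Problem~\ref{prob-space}. Note that $h_1(\alpha)=2$.

\begin{theorem}\label{thm-space}
For every $\alpha>1$ and every integer $d\ge2$, we have
\[h_d(\alpha)\le\binom{d+1}{2}\left(\lceil2\log_\alpha d\rceil+2\right)h_{d-1}(\alpha).\]
In particular, $h_d(\alpha)$ is finite.
\end{theorem}

Ambrus et al.~\cite[Theorem~6]{abfjn} proved that, for $\alpha,\beta>1$, the set $\{\alpha^n\colon n\in\mathbb{N}_0\}\times\{\beta^n\colon n\in\mathbb{N}_0\}$ has a finite Helly number exactly when $\log_\alpha\beta\in\mathbb{Q}$. Theorem~\ref{thm-space} extends this characterization to all dimensions.

\begin{corollary}\label{cor-bases}
Let $\alpha_1,\dots,\alpha_d>1$. The set $\prod_{i=1}^d\{\alpha_i^n\colon n\in\mathbb{N}_0\}$ has a finite Helly number if and only if $\log_{\alpha_i}\alpha_j\in\mathbb{Q}$ for all $i$ and $j$.
\end{corollary}

The proof of Theorem~\ref{thm-upper} treats the vertices as integer points near a curve. It adapts the argument of Bambah and Chowla~\cite{bambahChowla} on gaps between sums of two squares, the triangle argument of Jarn\'{\i}k~\cite{jarnik}, and the determinant method of Bombieri and Pila~\cite{bombieriPila}. That method was applied to points near a curve by Heath-Brown~\cite{heathBrown}, and the idea of gaining from the height of a curve is used, for example, by Walsh~\cite{walsh}. The proof of Theorem~\ref{thm-space} is independent and short. It was suggested by a theorem of Akian, Gaubert, Qi, and Saadi~\cite{agqs}, by which a tropical polytope containing no large ball is close to a tropical hyperplane.

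\subsubsection*{Open problems}

It remains to determine $h(\alpha)$ exactly for $\alpha_0\le\alpha<\frac{1+\sqrt5}{2}$, and to find the largest admissible $\alpha_0$.

We also do not determine the order of growth for fixed $d\ge3$. As $\alpha\to1$, the lower bound from~\cite{arunDillon} together with Theorems~\ref{thm-upper} and~\ref{thm-space} gives
\[c_d(\alpha-1)^{-(d-1)/2}\le h_d(\alpha)\le C_d(\alpha-1)^{-(d-3/2)}\]
with positive constants $c_d$ and $C_d$. Is the lower bound of the right order, as it is in the plane?

\section{Proof of Theorem~\ref{thm-upper}}

Put $N=1/\ln\alpha$ and assume that $N$ is sufficiently large. Then $\nu(\alpha)=(2+o(1))\sqrt N$. We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The implied constants may depend on a parameter $\kappa$, which will take only two values, and are otherwise absolute.

We work with polygons that are empty in $\Lambda=\{\alpha^n\colon n\in\mathbb{Z}\}^2$. This does not change $h$, because multiplying a coordinate by a power of $\alpha$ preserves $\Lambda$ and such scalings move any polygon into $[1,\infty)^2$. In the \emph{logarithmic coordinates}
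\[(u,v)=(N\ln x,N\ln y),\]
the set $\Lambda$ becomes $\mathbb{Z}^2$. Convexity always refers to the original coordinates.

A \emph{cluster} is a set of at least $N^{0.3}$ points of $\Lambda$ that, in logarithmic coordinates, lie on a line of negative slope and in an axis-parallel square of side $N^{0.4}$. Clusters are preserved by the scalings above and by exchanging $x$ and $y$. We first show that a cluster among the vertices forces the bound $\nu(\alpha)+2$. We then show that, without clusters, there are only $o(\sqrt N)$ vertices.

\subsection{Polygons with a cluster}

\begin{proposition}\label{prop-cluster}
If the vertex set of an empty polygon $P$ contains a cluster, then $P$ has at most $\nu(\alpha)+2$ vertices.
\end{proposition}

Let the cluster lie on a line $pu+qv=\mathrm{const}$ with coprime positive integers $p$ and $q$. We may assume $p\le q$. The function
\[\lambda(x,y)=N(p\ln x+q\ln y)\]
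is strictly concave and takes integer values on $\Lambda$. Each curve $H_j=\{\lambda=j\}$ is the graph of a strictly convex decreasing function. The linear map $\sigma(x,y)=(\alpha^qx,\alpha^{-p}y)$ sends each point of $\Lambda\cap H_j$ to the next one on its right. We call this a \emph{step}.

The cluster spans at most $N^{0.4}/q$ steps, so $q\lesssim N^{0.1}$. Choose points $A,C,A'$ of the cluster, from left to right, such that $A$ and $A'$ are both at least $N^{0.3}/3$ steps away from $C$. Scale so that $C=(1,1)$. The cluster then lies on $H_0$.

\begin{lemma}\label{lem-levels}
The segment $AA'$ lies strictly below $H_1$, and every vertex of $P$ lies on $H_0$ or on $H_1$.
\end{lemma}

\begin{proof}
Put $\theta=pq^2/N$, so that $1/N\le\theta=o(1)$. We use the affine coordinates
\[X=N(x-1)/q,\qquad Y=N\bigl(p(x-1)+q(y-1)\bigr).\]
Consider the range $|x-1|\lesssim(Np)^{-1/2}$, that is, $|X|\lesssim\theta^{-1/2}$. There, along $H_0$ and $H_1$, we have
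\begin{equation}\label{eq-hyperbola}
\frac{dY}{dX}=pq\left(1-\frac yx\right)=O(\theta^{1/2}),\qquad\frac{d^2Y}{dX^2}\asymp\theta.
\end{equation}
Also, a step changes $X$ by $1+o(1)$, and $H_1$ lies at height $1+o(1)$ above $H_0$.

The cluster lies in this range. The segment $AA'$ rises above $H_0$ by at most $O(\theta N^{0.8}/q^2)=O(N^{-0.1})$, which proves the first claim.

By~\eqref{eq-hyperbola}, the sides of the triangle $ACA'$ have slopes $O(\theta^{1/2})$, and the vertical segment from $C$ to $AA'$ has length $\gtrsim\theta N^{0.6}\ge\theta^{1/2}N^{0.1}$. Let $M=(1,y_0)$ be the midpoint of this segment. Then $0<\lambda(M)<1$, and the interior of $P$ contains a box centered at $M$ of width $\asymp N^{0.1}$ and height $\asymp\theta^{1/2}N^{0.1}$ in the coordinates $X,Y$.

Suppose that a vertex $Z$ has $\lambda(Z)\le-1$ or $\lambda(Z)\ge2$. Parametrize the segment $MZ$ by $M_t=(1+ta,y_0(1+tb))$ with $t\in[0,1]$, and write $\lambda(t)=\lambda(M_t)$. Let $t_1$ be the first $t$ with $\lambda(t)\in\{0,1\}$. With $\mu=\ln(1+t_1a)$ and $\mu'=\ln(1+t_1b)$, we have
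\[N\left(p\ln\cosh\frac\mu2+q\ln\cosh\frac{\mu'}2\right)=\lambda\left(\frac{t_1}2\right)-\frac{\lambda(0)+\lambda(t_1)}2\le1.\]
Hence $t_1|a|\lesssim(Np)^{-1/2}$ and $t_1|b|\lesssim(Nq)^{-1/2}$. In particular, $M_{t_1}$ lies in the range of~\eqref{eq-hyperbola}.

If $t_1\ge1/2$, these bounds give $\lambda''=O(1)$ on $[0,1]$. The mean value theorem on $[0,t_1]$ then gives $\lambda'=O(1)$ on $[0,1]$, and so $1\le|\lambda(1)-\lambda(t_1)|\lesssim1-t_1$. Thus $1-t_1\gtrsim1$ in any case.

The homothety with center $Z$ and ratio $1-t_1$ maps $M$ to $M_{t_1}$ and maps the interior of $P$ into itself. So the interior of $P$ contains a box centered at $M_{t_1}$ of width $\asymp N^{0.1}$ and height $\asymp\theta^{1/2}N^{0.1}$. By~\eqref{eq-hyperbola}, this box contains a point of $\Lambda$ on the curve $H_0$ or $H_1$ through $M_{t_1}$, a contradiction.
\end{proof}

Let $B_i=\sigma^i(B_0)$, $i\in\mathbb{Z}$, be the points of $\Lambda\cap H_1$. Let $\Gamma$ be the convex polygonal chain with these vertices.

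\begin{lemma}\label{lem-below}
No point of $P$ lies strictly above $\Gamma$.
\end{lemma}

\begin{proof}
Call $B_i$ \emph{low} if its $x$-coordinate is in the interior of the projection of $P$ to the $x$-axis and $B_i$ is strictly below the upper boundary of $P$. By Lemma~\ref{lem-levels}, the vertices of $P$ are on or below $\Gamma$. Both $\Gamma$ and the upper boundary of $P$ are piecewise linear, so it suffices to show that no point is low.

As $P$ is empty, a low point is on or below the lower boundary of $P$. Points $B_i$ with $x(A)\le x(B_i)\le x(A')$ are strictly above the segment $AA'$, so they are not low. Suppose that there is a low point to the right of $A'$, and let $B_i$ be the leftmost such point. Let $Z$ be a rightmost vertex of $P$. Then $B_i$ is on or below the segment $A'Z$. Further,
\[x(A)\le x(\sigma^{-1}A')<x(B_{i-1})<x(Z),\]
and $B_{i-1}$ is not low. Hence $B_{i-1}$ is on or above the line $AZ$.

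All points of $H_0$ with $x(A)<x<x(Z)$ are strictly below the line $AZ$. This applies to $A'$, and so $B_i$ is strictly below $AZ$ too. It applies to $\sigma^{-1}A'$ unless $\sigma^{-1}A'=A$, and to $\sigma^{-1}Z$ if $Z\in H_0$. If $Z\in H_1$, then $\sigma^{-1}Z$ equals $B_i$ or lies on the convex curve $H_1$ between $B_i$ and $Z$, so it is again strictly below $AZ$.

Therefore the segment $\sigma^{-1}(A'Z)$ is strictly below the line $AZ$, except possibly for its left endpoint. The point $B_{i-1}=\sigma^{-1}B_i$ is on or below this segment and strictly to the right of that endpoint. So $B_{i-1}$ is strictly below $AZ$, a contradiction.

Low points to the left of $A$ are excluded in the same way, after exchanging left with right, $A$ with $A'$, and $\sigma$ with $\sigma^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cluster}]
Let $E_i$ be the line $B_iB_{i+1}$, and let $S_i$ be the set of points of $\Lambda\cap H_0$ strictly below $E_i$. The set $S_i$ consists of consecutive points and $S_i=\sigma(S_{i-1})$. Hence $\nu_{p,q}=|S_i|$ does not depend on $i$, and $|S_{i-1}\cup S_i|\le\nu_{p,q}+1$.

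By Lemma~\ref{lem-below}, some line $E$ weakly separates $P$ from $\Gamma$. It has negative slope, so we can move it up until it supports $\Gamma$. If $E=E_i$ for some $i$, then $P$ has at most two vertices on $E$, and all other vertices are in $S_i$. Otherwise, $E$ touches $\Gamma$ at a single point $B_i$, and all vertices of $P$ other than $B_i$ are in $S_{i-1}\cup S_i$. In both cases, $P$ has at most $\nu_{p,q}+2$ vertices.

If $p=q=1$, then the line through $(1,\alpha)$ and $(\alpha,1)$ is one of the lines $E_i$, and so $\nu_{1,1}=\nu(\alpha)$. Now let $q\ge2$. On the line $E_0$, the function $\lambda$ attains its maximum between $B_0$ and $B_1$, and this maximum is $1+O(\theta)=1+o(1)$. Let the two extreme points of $S_0$ be $n$ steps apart. Their midpoint is below $E_0$, and evaluating $\lambda$ there gives
\[1+o(1)\ge N\left(p\ln\cosh\frac{nq}{2N}+q\ln\cosh\frac{np}{2N}\right)\ge N\left(\ln\cosh\frac nN+2\ln\cosh\frac n{2N}\right).\]
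Thus $\nu_{p,q}=n+1\le(2/\sqrt3+o(1))\sqrt N<\nu(\alpha)$.
\end{proof}

\subsection{Integer points near a conic}

Here we prepare the counting tool for polygons without clusters. Let $l_0,l_1,l_2$ be linearly independent real linear forms in variables $W,u,v$, and let $1/\Delta$ be the absolute value of their determinant. Put $Q=l_0l_2-l_1^2$ and let $0<\eta\le1$. The space $V_n$ of real forms of degree $n$ has the basis
\begin{equation}\label{eq-basis}
(Q/\eta)^j\,l_0^a\,l_1^b\,l_2^c,\qquad j,a,c\in\mathbb{N}_0,\quad b\in\{0,1\},\quad2j+a+b+c=n.
\end{equation}
Let $\|\cdot\|$ be the Euclidean norm in which this basis is orthonormal.

\begin{lemma}\label{lem-conic}
Fix $\kappa>0$. Suppose that $|\ln\Delta|,|\ln\eta|\lesssim\ln N$ and $\Delta^{20}\eta^7=o(1)$. Let $S$ be a set of points $(1,u,v)\in\mathbb{Z}^3$ at which $|l_0|,|l_1|,|l_2|\lesssim1$ and $|Q|\lesssim\eta$. Then either $|S|=O(1)$, or there is an integer form $F$ of degree $e\in\{1,2,3,4\}$, not divisible by $W$, such that
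\[\|F\|\lesssim(\Delta\eta^{1/2})^eN^\kappa.\]
\end{lemma}

\begin{proof}
Let $n\ge5$ be an integer depending only on $\kappa$, to be chosen at the end. We use three facts about forms of degree at most $n$. First, $|F|\lesssim\|F\|$ on $S$, by the hypothesis on $S$.

Second, $\|FG\|\asymp\|F\|\|G\|$ uniformly in $\eta$. To see this, consider the ring
\[\mathbb{R}[l_0,l_1,l_2,t]/(l_0l_2-l_1^2-\eta t)\]
for $\eta\in[0,1]$. For $\eta>0$, it is our polynomial ring with $t=Q/\eta$. For every $\eta\in[0,1]$, it is an integral domain with the basis $t^jl_0^al_1^bl_2^c$, $b\in\{0,1\}$, and its structure constants depend continuously on $\eta$. The claim follows by compactness.

Third, the lattice of integer forms in $V_n$ has covolume
\[D_n=\Delta^{\binom{n+2}3}\eta^{J_n},\qquad J_n=\sum_{1\le j\le n/2}\binom{n-2j+2}2,\]
and likewise in smaller degrees. Indeed, passing from the monomials in $W,u,v$ to the monomials in $l_0,l_1,l_2$ gives the power of $\Delta$. Passing on to the basis $Q^jl_0^al_1^bl_2^c$ is unimodular, as $l_1^2=l_0l_2-Q$. Finally, $J_n$ is the sum of the exponents $j$ in~\eqref{eq-basis}.

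We have $D_4=\Delta^{20}\eta^7=o(1)$. By Minkowski's theorem, some nonzero integer quartic form has norm $o(1)$. Its values on $S$ are integers, so it vanishes on $S$. Suppose that $|S|>16n$. Then one of its primitive irreducible factors $F$ vanishes at more than $4n$ points of $S$. Let $e\le4$ be the degree of $F$. Since $W=1$ on $S$, the form $F$ is not divisible by $W$.

By Gauss's lemma, the integer forms in $FV_{n-e}$ are the products of $F$ with integer forms. They form a lattice of covolume $\asymp\|F\|^\mu D_{n-e}$, where $\mu=\binom{n-e+2}2$. Hence the orthogonal projection of the integer forms in $V_n$ to the complement of $FV_{n-e}$ is a lattice of covolume
\[\asymp\frac{D_n}{\|F\|^\mu D_{n-e}}.\]
Suppose that this is smaller than a suitable positive constant. Minkowski's theorem then gives an integer form $F'\in V_n$ not divisible by $F$ and a real form $G$ such that $|F'-FG|<1$ on $S$. So $F'$ vanishes at every point of $S$ at which $F$ does. This contradicts B\'ezout's theorem, by which $F$ and $F'$ have at most $4n$ common projective zeros. Therefore
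\[\|F\|^\mu\lesssim D_n/D_{n-e}=\Delta^{en^2/2+O(n)}\eta^{en^2/4+O(n)}.\]
Since $\mu=n^2/2+O(n)$, we get $\|F\|\lesssim(\Delta\eta^{1/2})^eN^{O(1/n)}$, where the constant in the exponent does not depend on $n$. It remains to choose $n$ large enough.
\end{proof}

\subsection{Polygons without a cluster}

An \emph{arc} is a convex or concave piecewise linear function $f\colon I\to[1,2]$ on a closed interval $I\subseteq[1,2]$ such that all slopes of $f$ are in $[-1,0)$ and the graph of $f$ lies on the boundary of an empty polygon whose vertex set contains no cluster. The restriction of an arc to a subinterval is an arc. The \emph{vertices} of an arc are the points of $\Lambda$ on its graph.

Let $s$ be the length of $I$, let $J$ be the middle third of $I$, and let $k$ be the number of vertices over $J$. Our goal is the following estimate.

\begin{proposition}\label{prop-arc}
Every arc satisfies $k\lesssim N^{1/2-10^{-6}}$.
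\end{proposition}

Let $g$ be the affine function that agrees with $f$ at the ends of $I$, and let $-\delta$ be its slope. We put
\[\ell=Ns,\qquad r=N\delta s,\qquad m=N\delta s^2,\qquad w=N\max_I|f-g|.\]
Note that $m\le r\le\ell\le N$. The vertices lie in distinct rows of $\Lambda$, so
\begin{equation}\label{eq-rows}
k\le r+1.
\end{equation}
The function $|f-g|$ is concave and vanishes at the ends of $I$. Hence
\begin{equation}\label{eq-middle}
|f-g|\ge\frac w{3N}\quad\text{and}\quad|f'+\delta|\le\frac{3w}\ell\qquad\text{on }J.
\end{equation}
As $f'$ is monotone, for every $K\ge1$ we can cut $J$ into $O(K)$ intervals of length at most $s/K$, inside each of which $f'$ varies by $O(w/(\ell K))$. We call these intervals \emph{$K$-blocks}.

We start by showing that emptiness keeps an arc very close to its chord.

\begin{lemma}\label{lem-thin}
Suppose that $k\ge N^{0.49}$. Then $w\le6$. If moreover $m\ge N^{0.01}$, then $w\lesssim\ell^{-1/2}+m^{-1}$.
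\end{lemma}

\begin{proof}
In logarithmic coordinates, the chord is the graph of $G(u)=N\ln g(e^{u/N})$. We have $G'=-z$ and $G''=-z(1+z)/N$, where $z=\delta x/g(x)\in[\delta/2,2\delta]$. Thus
\[\frac\delta{2N}\le-G''\le\frac{6\delta}N.\]
The interval $J$ becomes an interval $J^*$ of length at least $\ell/6$, which is large by~\eqref{eq-rows}. No point of $\Lambda$ lies strictly between the graphs of $f$ and $g$. So, by~\eqref{eq-middle}, for one choice of the sign there is no integer point with
\begin{equation}\label{eq-strip}
u\in J^*\quad\text{and}\quad0<\pm(v-G(u))<w/6.
\end{equation}
Taking any integer $u\in J^*$ shows that $w\le6$.

Now let $m\ge N^{0.01}$. On the middle third of $J^*$, the values of $G'$ fill an interval of length $\gtrsim\delta s$. By Bertrand's postulate, there is a prime $q\asymp1/(\delta s)=\ell/m$ such that this interval contains two consecutive multiples of $1/q$. Hence $G'(u_0)=p/q$ for some $u_0$ in the middle third of $J^*$ and some integer $p$ coprime to $q$.

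For an integer $j$, put $\psi(u)=(pu+j)/q-G(u)$. This function is convex and has its minimum at $u_0$. Choose $j$ so that
\[\frac{4\delta q^2}N\le-\psi(u_0)<\frac{4\delta q^2}N+\frac1q.\]
By the bounds on $G''$, the function $\psi$ has a zero $u_1$ with
\[q<u_1-u_0\lesssim q+\sqrt{N/(q\delta)}\lesssim\ell/m+\ell^{1/2}=o(\ell).\]
In particular, $[u_0,u_1+q]\subseteq J^*$. The line $qv=pu+j$ contains an integer point with $u\in[u_1-q,u_1)$ and another with $u\in(u_1,u_1+q]$. At these two points, $v-G(u)=\psi(u)$ is nonzero, has opposite signs, and has absolute value
\[\lesssim q\cdot\frac\delta N(u_1-u_0+q)\lesssim\frac{\delta q^2}N+\sqrt{\frac{q\delta}N}\lesssim m^{-1}+\ell^{-1/2}.\]
Comparing this with~\eqref{eq-strip} finishes the proof.
\end{proof}

The next lemma is the only place where we use the absence of clusters.

\begin{lemma}\label{lem-short}
If $m\le N^{0.01}$, then $k<N^{0.49}$.
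\end{lemma}

\begin{proof}
Suppose that $k\ge N^{0.49}$. Then $w\le6$, and $\ell=Nm/r\lesssim N^{0.52}$ by~\eqref{eq-rows}. Take $K=N^{0.18}$. In logarithmic coordinates, the arc has slope $xf'(x)/f(x)$. By~\eqref{eq-middle}, this slope varies inside a $K$-block by
\[\lesssim\frac1{\ell K}+\left(\delta+\frac1\ell\right)\frac sK\lesssim\frac{1+m}{\ell K}.\]
So, in these coordinates, any three vertices over a block span a triangle of area $\lesssim\ell(1+m)/K^3=o(1)$. Being integer points, they are collinear. Moreover, the vertices over a block lie in a square of side $O(\ell/K)=O(N^{0.34})$. As there is no cluster, there are fewer than $N^{0.3}$ of them. Thus $k\lesssim N^{0.48}$, a contradiction.
\end{proof}

We now come to the main step. We apply Lemma~\ref{lem-conic} to a conic that osculates the arc in logarithmic coordinates, and we show that the resulting form $F$ can exist only at a few places.

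\begin{lemma}\label{lem-heavy}
Fix $\kappa\in(0,10^{-4}]$, put $K=N^{1/2-\kappa}$, and suppose that $k\ge K$. Call a $K$-block \emph{heavy} if there are more than $C$ vertices over it, where $C$ is a sufficiently large constant. If there is a heavy block, then $s\gtrsim N^{-12\kappa}$, and the heavy blocks can be covered by $O(N^{45\kappa})$ subintervals of $J$ of length at most $N^{-1/15}$.
\end{lemma}

\begin{proof}
By~\eqref{eq-rows} and Lemma~\ref{lem-short}, we have $r\gtrsim K$ and $m\ge N^{0.01}$. Put
\[\tau=s/K,\qquad\eta=\ell^{-1/2}m^{-1}+m^{-2}+\tau^3.\]
Then $\eta=o(1)$, and $w/m\lesssim\eta$ by Lemma~\ref{lem-thin}.

\emph{Step 1: the conic.}
Consider a heavy block. Let $(x_0,y_0)$ be a vertex over it, with logarithmic coordinates $(u_0,v_0)$, and let $-\delta'$ be a slope of $f$ inside it. By~\eqref{eq-middle}, we have $|\delta'-\delta|\lesssim1/\ell=\delta s/m=o(\delta)$. Hence $z=\delta'x_0/y_0$ satisfies $z\asymp\delta$. On the block,
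\[f(x)=y_0-\delta'(x-x_0)+O\left(\frac w{NK^2}\right).\]
Define the linear forms
\[\xi=\frac{u-u_0W}N,\qquad\zeta=-\frac{v-v_0W}{Nz},\qquad T=\frac{2(\zeta-\xi)}{1+z},\qquad X=\xi+\frac{1+2z}6\,T.\]
Let $S$ be the set of points $(1,u,v)$ given by the vertices over the block. On $S$, we have $|\xi|\lesssim\tau$. Since $w/(N\delta K^2)=\tau^2w/m\lesssim\tau^2\eta$, we also have
\[\zeta=-\frac1z\ln\bigl(1-z(e^\xi-1)\bigr)+O(\tau^2\eta).\]
The main term has the expansion
\[\xi+\frac{1+z}2\xi^2+\frac{(1+z)(1+2z)}6\xi^3+\cdots,\]
with coefficients and remainders bounded uniformly for $0<z\le2$. So the expansions of $T$ and $X^2$ both begin with $\xi^2+\frac{1+2z}3\xi^3$. It follows that $T-X^2=\gamma T^2+O(\tau^5+\tau^2\eta)$ on $S$, for some $\gamma=\gamma(z)=O(1)$. Therefore the forms
\[l_0=W-\gamma T,\qquad l_1=X/\tau,\qquad l_2=T/\tau^2\]
satisfy $|l_i|\lesssim1$ and $|l_0l_2-l_1^2|\lesssim\eta$ on $S$. Their determinant gives
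\[\Delta\asymp N^2\delta\tau^3=\ell m/K^3.\]
Clearly $|\ln\Delta|,|\ln\eta|\lesssim\ln N$. Using $\ell,m\le N$, we get
\[\Delta^{20}\eta^7\lesssim\frac{(\ell m)^{20}}{K^{60}}\left(\ell^{-7/2}m^{-7}+m^{-14}+K^{-21}\right)\lesssim N^{-1/2+81\kappa}=o(1).\]
As the block is heavy, Lemma~\ref{lem-conic} provides a form $F$ of degree $e\le4$. Since $W$ does not divide $F$, the integer form
\[\Phi(u,v)=F(0,u,v)=\sum_{i=0}^ec_iu^iv^{e-i}\]
is nonzero.

\emph{Step 2: the form $\Phi$.}
For $W=0$, the basis element~\eqref{eq-basis} of degree $e$ equals
\[(\tau^2\eta)^{-j}\tau^{-b-2c}\cdot(-\gamma T^2-X^2)^j(-\gamma T)^aX^bT^c.\]
Put $\omega=\tau\min\{\tau,\eta^{1/2}\}$. The scalar in front is at most $\omega^{-e}\tau^b$, and only the elements with $b=1$ contain odd powers of $X$. So, when $\Phi$ is written in the variables $X$ and $T$, all its coefficients are $O(\|F\|\omega^{-e})$, and the coefficient of $XT^{e-1}$ is $O(\tau\|F\|\omega^{-e})$. Let
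\[U=N\tau\max\{\tau,\eta^{1/2}\},\qquad A=N^\kappa\max\{U,U^4\}.\]
Then $\Delta\eta^{1/2}/\omega\asymp N\delta U$, and hence $\|F\|\omega^{-e}\lesssim(N\delta)^eA$.

The change of variables between $(X,T)$ and $(\xi,\zeta)$ is bounded in both directions, and $(u,v)=(N\xi,-Nz\zeta)$ for $W=0$. Therefore
\begin{equation}\label{eq-coefficients}
|c_i|\lesssim A\delta^i\qquad\text{for }0\le i\le e.
\end{equation}
The coefficient of $XT^{e-1}$ is $\partial\Phi/\partial X$ at $(X,T)=(0,1)$. This point is $(u,v)=-\frac N6(1+2z,z(2+z))$, and $\partial(u,v)/\partial X=N(1,-z)$. So the coefficient equals $N(-N/6)^{e-1}R(z)$, where
\[R(t)=\Phi_u\bigl(1+2t,t(2+t)\bigr)-t\,\Phi_v\bigl(1+2t,t(2+t)\bigr)\]
is an integer polynomial of degree at most $7$. We conclude that
\begin{equation}\label{eq-small}
|R(z)|\lesssim\tau A\delta^e.
\end{equation}

The polynomial $R$ is nonzero. Otherwise, $\Phi_u(1,\chi(t))=t\,\Phi_v(1,\chi(t))$ identically, where $\chi(t)=t(2+t)/(1+2t)$. If $\Phi_v=0$, this forces $\Phi_u=0$ and so $\Phi=0$. If $\Phi_v\ne0$, it expresses $t$ as a rational function of $\chi(t)$, which is impossible because $\chi$ has degree $2$.

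\emph{Step 3: the length of the arc.}
Put $\rho=N^{1/2}/r\lesssim N^\kappa$. The definitions of $\tau$ and $\eta$ give
\begin{equation}\label{eq-U}
U\lesssim N^{2\kappa}s^2+N^\kappa s^{1/4}\rho^{1/2}+N^\kappa\rho\lesssim N^{2\kappa}s^{1/4}+N^\kappa\rho.
\end{equation}
In particular, $U\lesssim N^{2\kappa}$, $A\lesssim N^{9\kappa}$, and $\tau A\lesssim N^{-1/2+10\kappa}=o(1)$.

If $\Phi=c_0v^e$, then $|R(z)|=e|c_0|z^e(2+z)^{e-1}\gtrsim\delta^e$, contrary to~\eqref{eq-small}. So $c_i\ne0$ for some $i\ge1$, and~\eqref{eq-coefficients} yields $A\delta\gtrsim1$. It follows that
\[\delta\gtrsim N^{-9\kappa}\qquad\text{and}\qquad U\gtrsim N^{-\kappa}.\]
Now $\rho^2=1/(m\delta)\lesssim N^{9\kappa-0.01}$, so the term $N^\kappa\rho$ in~\eqref{eq-U} is $o(N^{-\kappa})$. Hence $N^{2\kappa}s^{1/4}\gtrsim N^{-\kappa}$, that is, $s\gtrsim N^{-12\kappa}$.

\emph{Step 4: the position of the block.}
By~\eqref{eq-coefficients}, the polynomial $R$ belongs to a family of $O(N^{45\kappa})$ nonzero integer polynomials of degree at most $7$, and this family does not depend on the block. By~\eqref{eq-small}, we have $|R(z)|\lesssim N^{-1/2+10\kappa}$. So $R$ is not constant, and $z$ is within $O(N^{-1/14+2\kappa})$ of one of its complex roots. On the other hand,
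\[z=\frac{\delta x_0}{g(x_0)}+O(1/\ell)=\frac{\delta x_0}{g(x_0)}+O(N^{-1+12\kappa}),\]
and the function $\delta x/g(x)$ has derivative at least $\delta/2\gtrsim N^{-9\kappa}$. Thus $x_0$ lies in one of $O(N^{45\kappa})$ fixed intervals of length $O(N^{-1/14+11\kappa})$. Both this length and the length of a block are $o(N^{-1/15})$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-arc}]
First, let $s\le3N^{-1/15}$ and use Lemma~\ref{lem-heavy} with $\kappa=10^{-4}$. Either $k<K$, or there is no heavy block because $s=o(N^{-12\kappa})$. In both cases,
\begin{equation}\label{eq-shortArcs}
k\lesssim N^{1/2-10^{-4}}.
\end{equation}

For a general arc, use Lemma~\ref{lem-heavy} with $\kappa=10^{-6}$. We may assume $k\ge K$. The blocks that are not heavy contribute $O(K)$ vertices. Each of the intervals covering the heavy blocks is the middle third of a subinterval of $I$ of length at most $3N^{-1/15}$, to which~\eqref{eq-shortArcs} applies. Altogether,
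\[k\lesssim N^{1/2-\kappa}+N^{45\kappa}N^{1/2-10^{-4}}\lesssim N^{1/2-10^{-6}}.\qedhere\]
\end{proof}

It remains to cut the boundary of a polygon into few arcs.

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
The projective maps $(x,y)\mapsto(x/y,1/y)$ and $(x,y)\mapsto(1/x,y/x)$ preserve $\Lambda$ and convexity in the positive quadrant. Let $P$ be an empty polygon. Then $P$ and its two images are empty polygons with the same number of vertices. By Proposition~\ref{prop-cluster}, we may assume that none of the three vertex sets contains a cluster.

At most six edges of $P$ are horizontal, vertical, or on a line through the origin. Each other edge has negative slope in one of the three polygons. Indeed, a line $y=ax+b$ with $a>0$ gets a negative slope under the first map if $b>0$, and under the second map if $b<0$. In each polygon, the edges of negative slope form at most two chains. So it suffices to show that such a chain has $o(\sqrt N)$ vertices.

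Scale the chain so that its left end has $y=1$ and its right end has $x=1$. The segment joining the ends then lies in the region $x+y>1$. Let $(x,y)$ be any other vertex of the chain, so that $x,y\le1/\alpha$. We claim that $\alpha x+y\ge1$. This is clear if the chain is concave. If it is convex and $\alpha x+y<1$, then the point $(\alpha x,y)\in\Lambda$ lies strictly between the chain and the segment, which is impossible. Hence $x\ge(\alpha-1)/\alpha^2$, and the same bound holds for $y$ by symmetry.

Choose an integer $j$ with $\alpha^j\in[\sqrt2,2]$ and cut the quadrant into cells by the lines $x=\alpha^{ij}$ and $y=\alpha^{ij}$, $i\in\mathbb{Z}$. The chain is monotone, so, apart from its first and last edge, it meets $O(\log N)$ cells. Scale each of these cells into $[1,2]^2$. Cut the part of the chain in the cell where its slope passes $-1$, and exchange $x$ and $y$ in the steep piece. This produces $O(\log N)$ arcs.

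Finally, consider the domain $I$ of one of these arcs. There are $O(1)$ vertices within distance $1/N$ of its ends. The rest of $I$ is covered by the middle thirds of $O(\log N)$ subintervals, namely $I$ itself and the subintervals of lengths $3\cdot2^i/N$, $i\in\mathbb{N}_0$, that share an end with $I$. By Proposition~\ref{prop-arc}, the chain has
\[O\bigl(N^{1/2-10^{-6}}\log^2N\bigr)=o(\sqrt N)\]
vertices. Thus $P$ has fewer than $\nu(\alpha)+2$ vertices in this case.
\end{proof}

\section{Proof of Theorem~\ref{thm-lower}}

As before, we may work in $\Lambda$. Let $P$ be the convex hull of the set
\[V=\{(\alpha^i,\alpha^{-i})\colon i\in\mathbb{Z},\ \alpha^i+\alpha^{-i}<1+\alpha\}\cup\{(1,\alpha),(\alpha,1)\},\]
which has $\nu(\alpha)+2$ points. The polygon $P$ lies in the convex region given by $x,y>0$, $xy\ge1$, and $x+y\le1+\alpha$. It meets the line $x+y=1+\alpha$ exactly in the segment from $(1,\alpha)$ to $(\alpha,1)$, so these two points are vertices. The other points of $V$ are vertices because they lie on the strictly convex curve $xy=1$.

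Let $(x,y)\in\Lambda\cap P$. If $xy\ge\alpha^2$, then $x+y\ge2\alpha>1+\alpha$, which is impossible. If $xy=\alpha$, then $x+y\le1+\alpha$ forces $1\le x\le\alpha$, so the point is $(1,\alpha)$ or $(\alpha,1)$. If $xy=1$, then the point is not on the segment from $(1,\alpha)$ to $(\alpha,1)$, so $x+y<1+\alpha$ and it belongs to $V$. Hence $P$ is empty.\qed

\section{Proof of Theorem~\ref{thm-space}}

We again allow all integer exponents. We identify a point $(x_1,\dots,x_d)$ with the ray through $(1,x_1,\dots,x_d)$ in $\mathbb{R}^{d+1}$, whose coordinates are indexed by $0,\dots,d$. Convex hulls then become convex cones, and the points of the lattice become the rays through vectors whose coordinates are all powers of $\alpha$.

We use the Knaster--Kuratowski--Mazurkiewicz lemma~\cite{kkm} in the following form. If closed sets $U_0,\dots,U_d$ cover the simplex
\[\Sigma=\{w\in\mathbb{R}^{d+1}\colon w_i\ge0\text{ for all }i,\ w_0+\dots+w_d=1\}\]
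and $w_i>0$ for every $i$ and every $w\in U_i$, then these sets have a common point.

\begin{lemma}\label{lem-flat}
The vertex set $V$ of an empty polytope can be covered by at most $\binom{d+1}2(\lceil2\log_\alpha d\rceil+2)$ hyperplanes of the form $x_i=\alpha^kx_j$, where $0\le i<j\le d$ and $k\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
Let $U_i$ be the set of all $w\in\Sigma$ for which some $v\in V$ satisfies
\begin{equation}\label{eq-dominant}
w_iv_i\ge\alpha d\cdot w_jv_j\qquad\text{for all }j\ne i.
\end{equation}
The set $U_i$ is closed, and $w_i>0$ on it.

Suppose that these sets cover $\Sigma$. Then they have a common point $w$, whose coordinates are all positive. For each $i$, let $v^{(i)}\in V$ satisfy~\eqref{eq-dominant}. The matrix whose $i$th column is $\bigl(w_jv^{(i)}_j/(w_iv^{(i)}_i)\bigr)_j$ has the form $\mathrm{Id}+E$, where $E$ has zero diagonal and entries in $[0,1/(\alpha d)]$. The row sums of $E$ are at most $1/\alpha<1$, so $\mathrm{Id}+E$ is invertible.

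Choose a vector $b$ whose coordinates are powers of $\alpha$ so that $b'=(w_jb_j)_j$ lies in $[1,\alpha)^{d+1}$. All coordinates of $Eb'$ are smaller than $1$. Therefore all coordinates of
\[(\mathrm{Id}+E)^{-1}b'=\sum_{n\ge0}E^{2n}(b'-Eb')\]
are positive. So $b$ is a positive combination of the linearly independent vectors $v^{(0)},\dots,v^{(d)}$. It thus gives a lattice point in the interior of the polytope, a contradiction.

Hence some $w\in\Sigma$ lies in none of the sets $U_i$. Given $v\in V$, choose $i$ that maximizes $w_iv_i$. Since~\eqref{eq-dominant} fails, there is $j\ne i$ such that $w_i,w_j>0$ and
\[\frac1{\alpha d}<\frac{w_iv_i}{w_jv_j}<\alpha d.\]
For each pair $\{i,j\}$, this leaves at most $\lceil2\log_\alpha d\rceil+2$ possibilities for the power $v_i/v_j$ of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-space}]
Deleting the coordinate $x_i$ maps the hyperplane $x_i=\alpha^kx_j$ linearly and bijectively onto $\mathbb{R}^d$. It maps the lattice rays in this hyperplane onto the lattice rays for dimension $d-1$. Every subset of the vertices of an empty polytope spans an empty polytope. So each hyperplane from Lemma~\ref{lem-flat} contains at most $h_{d-1}(\alpha)$ vertices, and the bound follows.
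\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-bases}]
If all the logarithms are rational, then there are positive integers $k_1,\dots,k_d$ and $\beta>1$ with $\alpha_i^{k_i}=\beta$ for all $i$. The set is then a union of $k_1\cdots k_d$ linear images of $L_d(\beta)$, and an empty polytope has at most $h_d(\beta)$ vertices in each of them.

If $\log_{\alpha_i}\alpha_j$ is irrational, consider the plane on which all coordinates other than the $i$th and the $j$th equal $1$. By~\cite[Theorem~6]{abfjn}, it contains empty polygons with arbitrarily many vertices.
\end{proof}

\end{document}
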